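\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newcommand{\End}{\operatorname{End}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof. }}{\hfill$\square$\par\medskip}

\begin{document}

\title{On Corners of Finite Semirings: A Complete Classification of Finite Congruence-Simple Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we complete the classification of finite congruence-simple semirings. We show that the semirings of the last open case, the additively idempotent ones with a bi-absorbing element, are the dense semirings of endomorphisms of finite semimodules over flat extensions of finite groups. We describe these semimodules by cocycles on finite posets and determine all isomorphisms between the resulting semirings. As a consequence, the description conjectured by Kendziorra and Zumbr\"agel is false: it misses a semiring of order $41$. We also prove their conjecture on irreducible semimodules and a conjecture of Kepka, Korbel\'a\v{r} and Landsmann, and we extend the classification to semirings with noncommutative addition.

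\textbf{2020 Mathematics Subject Classifications}: 16Y60, 06A12; 08A30, 20M10.
\end{abstract}

\section{Introduction}

The structure theory of a class of finite algebras usually starts from a list of its simple members. For rings such a list is given by Wedderburn's theorems, and for semigroups, modulo simple groups, by Rees matrix semigroups (see \cite[Section 3.7]{howie}). For semirings the corresponding problem is to describe the finite \textit{congruence-simple} ones. It has also attracted attention because of the use of these semirings in cryptography \cite{mmr}.

The commutative case was settled by El Bashir, Hurt, Jan\v{c}a\v{r}\'{\i}k and Kepka \cite{bhjk}, and Monico \cite{monico} reduced the general problem to additively idempotent semirings. Zumbr\"agel \cite{zum} classified those with a zero. Kendziorra and Zumbr\"agel \cite{kz} then settled all cases but one, that in which the greatest element is multiplicatively absorbing. They treated this case under an extra hypothesis on an irreducible semimodule and proposed a conjecture for it in general. Since then, particular classes have been studied: semirings having a semimodule of a special type \cite{kkn}, semirings without nilpotent elements \cite{kkl}, and multiplicatively idempotent semirings \cite{kkl2}, \cite{siejwa}. To our knowledge, the remaining case itself has stayed open, and we settle it here.

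Our approach comes from the work of Il'in, Katsov and Nam \cite{ikn} on semirings whose cyclic semimodules are all projective. To describe the ideal-simple ones \cite[Theorem 5.11]{ikn}, they realize a suitable cyclic semimodule by an idempotent $e$, show that the corner $eSe$ is the Boolean semifield, and recover $S$ from this corner as an endomorphism semiring. We follow the same three steps with no projectivity assumption, no zero and no identity. The idempotent is now supplied by a minimal choice, as is customary for finite semigroups. The corner turns out to be a group with an absorbing element adjoined, and Morita equivalence is replaced by a density statement. The paper is arranged in the following way.

Section 2 fixes the terminology. In Section 3, we determine the minimal corners (Proposition 3.4) and prove the structure theorem for the remaining case (Theorem 3.6), which is our main result.

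In Section 4, we solve the isomorphism problem (Theorem 4.2) and parametrize the semirings that are also ideal-simple by cocycles on posets (Theorem 4.4). The conjecture of \cite[Section 8]{kz} accounts only for trivial cocycles, and we find the smallest semiring with a nontrivial one (Theorem 4.7). We also prove the conjecture of \cite[Section 6]{kkl} (Corollary 4.10).

In Section 5, we prove the conjecture of \cite[Section 2]{kz} that sub-irreducible and quotient-irreducible semimodules coincide (Theorem 5.3), treat noncommutative addition (Theorem 5.4), and give the full list of finite congruence-simple semirings (Theorem 5.5). Section 6 contains a few problems.

Standard facts on finite semigroups, which we use freely, can be found in \cite{howie} and \cite{rs}.

\section{Preliminaries}

Following \cite{kz}, a \textit{semiring} is a nonempty algebra $(S,+,\cdot)$ such that:\medskip

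(1) $(S,+)$ is a commutative semigroup;

(2) $(S,\cdot)$ is a semigroup;

(3) both distributive laws hold.\medskip

\noindent No neutral elements are required. A semiring is \textit{congruence-simple} if it has exactly two congruences, the diagonal and the universal one. An element $\infty$ is \textit{bi-absorbing} if $s+\infty=s\infty=\infty s=\infty$ for all $s\in S$.

A nonempty set $I\subseteq S$ with $SI\cup IS\subseteq I$ is an \textit{ideal} if $I+I\subseteq I$, and a \textit{bi-ideal} if $S+I\subseteq I$. A semiring is \textit{ideal-simple} if it is its own only ideal with more than one element. Collapsing a bi-ideal to a point defines a congruence. Hence a proper bi-ideal of a congruence-simple semiring is a singleton.

A \textit{semilattice} is a commutative idempotent semigroup $(M,+)$, ordered by $x\leq y\Longleftrightarrow x+y=y$. We put $a^{\triangledown}:=\{x\mid x\leq a\}$ and $a^{\vartriangle}:=\{x\mid a\leq x\}$. The classes of a semilattice congruence are convex, and a nondiagonal congruence contains a pair $x<y$. A semiring is \textit{additively idempotent} if $(S,+)$ is a semilattice; both of its operations are then monotone. The next fact is known from \cite{monico} and \cite{kz}.

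\begin{stmt}{Lemma 2.1}
Let $S$ be an additively idempotent congruence-simple semiring with $|S|>2$, and let $x\neq y$ in $S$. Then $ux\neq uy$ and $xv\neq yv$ for some $u,v\in S$.
\end{stmt}
\begin{pf}
By symmetry, it suffices to show that the congruence $\{(x,y)\mid xv=yv\text{ for all }v\}$ is not universal. If it is, then $rs=\varphi(s)$ for all $r,s$, where $\varphi$ is additive and $\varphi^2=\varphi$. The kernel of $\varphi$ is a semiring congruence, so $\varphi$ is constant or the identity. In both cases every congruence of $(S,+)$ is a semiring congruence. For any $a$ that is not the greatest element, $a^{\triangledown}$ and its complement are the classes of such a congruence. Thus $|S|=2$, a contradiction.
\end{pf}

A \textit{left $S$-semimodule} is a nonempty commutative semigroup $N$ with an action of $S$ satisfying $(st)x=s(tx)$, $(s+t)x=sx+tx$ and $s(x+y)=sx+sy$. Right semimodules are defined dually.

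The \textit{flat extension} of a finite group $G$ is the semiring $V(G):=G\cup\{\infty\}$ in which $\infty$ is bi-absorbing, $u+u=u$, and $u+v=\infty$ for $u\neq v$. By a \textit{$G$-semilattice} we mean a finite semilattice $M$ with $|M|\geq2$ and greatest element $\infty$, on which $G$ acts from the right by automorphisms so that
\[
x+xg=\infty\qquad\text{for all }x\in M\text{ and }1\neq g\in G .
\]
Setting $x\infty:=\infty$ makes $M$ a right $V(G)$-semimodule. The group $G$ acts freely on $M^{\circ}:=M\setminus\{\infty\}$.

\textit{Homomorphisms} of $G$-semilattices are homomorphisms of $V(G)$-semimodules, so they preserve $\infty$. The endomorphisms of $M$ form an additively idempotent semiring $\End(M)$ under pointwise addition and composition. The constant map with value $\infty$ is its bi-absorbing element, and is again denoted by $\infty$.

\section{On corners and dense semirings of endomorphisms}

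We first construct the semirings of the classification. Let $G$ be a finite group and $M$ a $G$-semilattice.

\begin{stmt}{Lemma 3.1}
For $a\in M^{\circ}$ and $x\in M$, there is at most one $g\in G$ with $x\leq ag$. Put $\langle a,x\rangle:=g$ if such a $g$ exists, and $\langle a,x\rangle:=\infty$ otherwise. Then the maps $\langle a,-\rangle$, $a\in M^{\circ}$, are precisely the nonconstant homomorphisms $M\longrightarrow V(G)$.
\end{stmt}
\begin{pf}
If $x\leq ag$ and $x\leq ah$ with $g\neq h$, then $\infty=xg^{-1}+xh^{-1}\leq a$, which is impossible. For $g\in G$, we have $\langle a,x+y\rangle=g$ iff $\langle a,x\rangle=\langle a,y\rangle=g$, so $\langle a,-\rangle$ is additive. Clearly $\langle a,xu\rangle=\langle a,x\rangle u$ for $u\in V(G)$, and $\langle a,a\rangle=1$. Thus $\langle a,-\rangle$ is a nonconstant homomorphism.

Conversely, a nonconstant homomorphism $\varphi$ takes a value in $G$, and hence takes the value $1$. Let $a$ be the sum of all elements of $\varphi^{-1}(1)$. Then $\varphi(a)=1$, so $a\in M^\circ$. Since $1$ is minimal in $V(G)$, we get $\varphi^{-1}(1)=a^{\triangledown}$. Therefore $\varphi(x)=g$ iff $xg^{-1}\leq a$, that is, $\varphi=\langle a,-\rangle$.
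\end{pf}

For $a\in M^{\circ}$ and $b\in M$, define $f_{a,b}\in\End(M)$ by
\[
f_{a,b}(x):=b\langle a,x\rangle .
\]
Then $f_{a,b}(a)=b$, $f_{a,\infty}=\infty$, and $f_{ag,bg}=f_{a,b}$ for $g\in G$. Moreover, for $s\in\End(M)$,
\begin{equation}\label{rules}
f_{a,b}+f_{a,d}=f_{a,b+d},\qquad sf_{a,b}=f_{a,s(b)},\qquad
f_{c,d}\,s\,f_{a,b}=f_{a,\,d\langle c,s(b)\rangle}.
\end{equation}
Lemma 3.1, applied to $x\mapsto\langle a,s(x)\rangle$, shows that $f_{a,b}s$ is either $\infty$ or of the form $f_{a',b}$. So the set $J(M)$ of all maps $f_{a,b}$ is an ideal of the semigroup $(\End(M),\cdot)$. Consequently,
\begin{align*}
F(M)&:=\{f_1+\dots+f_n\mid n\geq1,\ f_1,\dots,f_n\in J(M)\},\\
E(M)&:=\{s\in\End(M)\mid f\leq s\text{ for some }f\in J(M)\}
\end{align*}
are an ideal and a bi-ideal of $\End(M)$, respectively. We call a subsemiring $S$ of $\End(M)$ \textit{dense} if
\[
F(M)\subseteq S\subseteq E(M).
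\]
For the trivial group, the next result is due to Je\v{z}ek and Kepka \cite[Theorem 2.2]{jk}.

\begin{stmt}{Proposition 3.2}
Every dense subsemiring $S$ of $\End(M)$ is congruence-simple.
\end{stmt}
\begin{pf}
Clearly $|S|\geq2$. Let $\theta$ be a congruence and $s\,\theta\,t$ with $s\neq t$. Interchanging $s$ and $t$ if necessary, we find $b\in M$ with $t(b)\not\leq c:=s(b)$. Then $c\in M^{\circ}$ and $u:=\langle c,t(b)\rangle\neq1$. For any $a\in M^{\circ}$ and $d\in M$, (\ref{rules}) gives
\[
f_{a,d}=f_{c,d}\,s\,f_{a,b}\ \ \theta\ \ f_{c,d}\,t\,f_{a,b}=f_{a,du}.
\]
Adding $f_{a,d}$ and using $d+du=\infty$, we obtain $f_{a,d}\,\theta\,\infty$. Every $r\in S$ lies above some $f_{a,d}$, so $r=r+f_{a,d}\ \theta\ r+\infty=\infty$. Thus $\theta$ is universal.
\end{pf}

We turn to the converse. In the next three statements, $S$ is a finite additively idempotent congruence-simple semiring with a bi-absorbing element $\infty$ and $|S|>2$.

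\begin{stmt}{Lemma 3.3}
(1) There exists $e\in S$ with $e^2=e\neq\infty$.

(2) For any such $e$ and any $x\neq y$ in $S$, there exist $p\in eS$ and $q\in Se$ with $pxq\neq pyq$.
\end{stmt}
\begin{pf}
(1) Take $x_1\neq\infty$. By Lemma 2.1, we can successively choose $u_n\in S$ with $x_{n+1}:=u_nx_n\neq\infty$. Two terms of this sequence coincide, so $ux=x$ for some $u\in S$ and $x\neq\infty$. The idempotent power $e$ of $u$ satisfies $ex=x$, and hence $e\neq\infty$.

(2) The relation $\{(x,y)\mid pxq=pyq\text{ for all }p\in eS,\ q\in Se\}$ is a congruence. It does not contain $(e,\infty)$, so it is the diagonal.
\end{pf}

Fix an idempotent $e\neq\infty$ for which $|eSe|$ is as small as possible, and let $G$ be the group of units of the monoid $eSe$.

\begin{stmt}{Proposition 3.4}
The semiring $eSe$ is $V(G)$.
\end{stmt}
\begin{pf}
If $f\in eSe$ and $f^2=f\neq\infty$, then $fSf\subseteq eSe$, and so $fSf=eSe$. Hence $e=fe=f$. Therefore every element of $eSe$ has a power equal to $e$ or to $\infty$.

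We claim that each $g\in G$ is minimal in $eSe$. Let $x\in eSe$ with $x\leq g$, and put $z:=xg^{-1}$. Then $z^n\leq z\leq e$ for all $n\geq1$. So no power of $z$ is $\infty$, and hence $z^n=e$ for some $n$. This gives $z=e$ and $x=g$.

Let $N:=eSe\setminus G$, which is an ideal of the finite monoid $eSe$, and let
\[
I:=\{s\in S\mid psq\in N\text{ for all }p\in eS,\ q\in Se\}.
\]
For $s\in N$ we have $psq=(pe)s(eq)\in N$, so $N\subseteq I$. Clearly $SI\cup IS\subseteq I$. Since $p(s+t)q\geq psq$, the claim gives $S+I\subseteq I$. Thus $I$ is a bi-ideal, and $e\notin I$. It follows that $N=I=\{\infty\}$. Finally, by the claim, the sum of two different elements of $G$ is not in $G$, so it equals $\infty$.
\end{pf}

For $x\in Se$ and $e\neq g\in G$, we now have $x+xg=x(e+g)=\infty$. Hence $M:=Se$ is a $G$-semilattice under right multiplication. Each $p\in eS$ defines a homomorphism $x\mapsto px$ from $M$ to $eSe=V(G)$, and by Lemma 3.3 (2) these homomorphisms separate the points of $M$. We show that there are no other homomorphisms. The summation device in the proof is adapted from the density arguments of \cite{zum} and \cite{kz}.

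\begin{stmt}{Proposition 3.5}
For each $a\in M^{\circ}$, there exists $p_a\in eS$ such that $p_ax=\langle a,x\rangle$ for all $x\in M$.
\end{stmt}
\begin{pf}
Let $A:=\{p\in eS\mid pa=e\}$. Some $p\in eS$ separates $a$ from $\infty$. Then $pa=g\in G$ and $g^{-1}p\in A$, so $A$ is nonempty. Let $p_a\in A$ be the sum of all elements of $A$. By Lemma 3.1, there is $b\in M^{\circ}$ with $p_ax=\langle b,x\rangle$ for all $x\in M$. In particular, $a\leq b$ and $p_ab=e$.

Now let $p\in eS$ be arbitrary. If $pa=\infty$, then $pb=\infty$. If $pa=g\in G$, then $g^{-1}p\leq p_a$, and so
\[
e=g^{-1}pa\leq g^{-1}pb\leq p_ab=e ,
\]
which gives $pb=g$. Thus no element of $eS$ separates $a$ from $b$, and $a=b$.
\end{pf}

Putting these results together, we obtain the structure theorem for the case left open in \cite{kz}.

\begin{stmt}{Theorem 3.6}
For a finite semiring $S$ with $|S|>2$, the following conditions are equivalent:

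(1) $S$ is additively idempotent, is congruence-simple, and has a bi-absorbing element;

(2) $S$ is isomorphic to a dense subsemiring of $\End(M)$ for some finite group $G$ and some $G$-semilattice $M$.
\end{stmt}
\begin{pf}
(1) $\Longrightarrow$ (2). Take $e$, $G$ and $M=Se$ as above. The formula $\lambda(s)(x):=sx$ defines a semiring homomorphism $\lambda\colon S\longrightarrow\End(M)$, which is injective by Lemma 3.3 (2). By Proposition 3.5, $\lambda(bp_a)=f_{a,b}$ for all $a\in M^{\circ}$ and $b\in M$. Hence $F(M)\subseteq\lambda(S)$. The set $\lambda^{-1}(E(M))$ is therefore a bi-ideal of $S$ with at least two elements, so $\lambda(S)\subseteq E(M)$.

(2) $\Longrightarrow$ (1). This follows from Proposition 3.2, since $\infty\in F(M)$.
\end{pf}

\section{Isomorphic, ideal-simple, and split dense semirings}

In this section, we show that $G$ and $M$ are invariants of a dense semiring, list all pairs $(G,M)$, and compare the outcome with the conjectures of \cite{kz} and \cite{kkl}.\medskip

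A) We begin with isomorphisms.

\begin{stmt}{Lemma 4.1}
Let $S$ be dense in $\End(M)$. Then $J(M)$ is the least ideal of the semigroup $(S,\cdot)$ with more than one element. In particular, $S$ is ideal-simple iff $S=F(M)$.
\end{stmt}
\begin{pf}
If $\infty\neq s\in S$, choose $b$ with $c:=s(b)\neq\infty$. By (\ref{rules}), $f_{c,d}\,s\,f_{a,b}=f_{a,d}$ for all $a$ and $d$. This proves the first assertion. It also shows that $F(M)$ is the least ideal of the semiring $S$ with more than one element.
\end{pf}

Let $M$ be a $G$-semilattice and $M'$ a $G'$-semilattice. An isomorphism of semilattices $\mu\colon M\longrightarrow M'$ is \textit{semilinear} if there is a group isomorphism $\alpha\colon G\longrightarrow G'$ with $\mu(xg)=\mu(x)\alpha(g)$ for all $x$ and $g$.

\begin{stmt}{Theorem 4.2}
Let $S$ and $S'$ be dense in $\End(M)$ and $\End(M')$, respectively. The isomorphisms $S\longrightarrow S'$ are precisely the maps $s\mapsto\mu s\mu^{-1}$, where $\mu\colon M\longrightarrow M'$ is a semilinear isomorphism with $\mu S\mu^{-1}=S'$.
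\end{stmt}
\begin{pf}
Such maps are clearly isomorphisms. For the converse, note that $f_{a,b}^2=f_{a,b\langle a,b\rangle}$. So the idempotents of $J(M)\setminus\{\infty\}$ are the maps $e=f_{a,b}$ with $\langle a,b\rangle=1$. For such an $e$, put
\[
\iota(x):=f_{a,x}\quad(x\in M),\qquad \kappa(u):=f_{a,bu}\quad(u\in V(G)).
\]
By (\ref{rules}), both maps are additive and injective, and
\[
\iota(x)\kappa(u)=\iota(xu),\qquad s\,\iota(x)=\iota(s(x)),\qquad e\,\iota(x)=\kappa(\langle a,x\rangle).
\]
As $e=\iota(b)=\kappa(1)$, it follows that $\iota$ maps $M$ onto $Se$ and that $\kappa$ is a semiring isomorphism of $V(G)$ onto $eSe$.

Let $\Phi\colon S\longrightarrow S'$ be an isomorphism. By Lemma 4.1, $\Phi(e)$ is an idempotent of $J(M')\setminus\{\infty\}$. Let $\iota'$ and $\kappa'$ be the corresponding maps. Then $\mu:=\iota'^{-1}\Phi\iota$ is semilinear with respect to the restriction of $\kappa'^{-1}\Phi\kappa$ to $G$, and $\mu s=\Phi(s)\mu$ for all $s\in S$.
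\end{pf}

B) Next we describe all $G$-semilattices, using the familiar description of coverings by cocycles. Let $P$ be a nonempty finite poset. A \textit{cocycle} on $P$ with values in $G$ is a family $\gamma=(\gamma_{qp})_{p\leq q}$ of elements of $G$ such that $\gamma_{rq}\gamma_{qp}=\gamma_{rp}$ whenever $p\leq q\leq r$. It is \textit{trivial} if $\gamma_{qp}=h_qh_p^{-1}$ for some family $(h_p)$ in $G$. We call $\gamma$, and also the triple $(G,P,\gamma)$, \textit{admissible} if
\begin{equation}\label{hol}
p,p'\leq q,q'\quad\text{and}\quad\gamma_{qp}^{-1}\gamma_{qp'}=\gamma_{q'p}^{-1}\gamma_{q'p'}
\end{equation}
together imply that $p,p'\leq r\leq q,q'$ for some $r\in P$.

Two triples $(G,P,\gamma)$ and $(G',P',\gamma')$ are \textit{equivalent} if there are isomorphisms $\alpha\colon G\longrightarrow G'$ and $\pi\colon P\longrightarrow P'$ and elements $h_p\in G'$ such that
\begin{equation}\label{equiv}
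\gamma'_{\pi(q)\pi(p)}=h_q\,\alpha(\gamma_{qp})\,h_p^{-1}\qquad(p\leq q).
\end{equation}
Let $M(P,\gamma)$ be the set $P\times G$ with the partial order and the action
\[
(p,g)\leq(q,h)\Longleftrightarrow p\leq q\text{ and }h=\gamma_{qp}g,\qquad (p,g)k:=(p,gk),
\]
together with an adjoined greatest element $\infty$ fixed by $G$.

The \textit{base} of a $G$-semilattice $M$ is the set of orbits $M^{\circ}/G$, where $aG\leq bG$ iff $\langle b,a\rangle\neq\infty$. This is a partial order: if $a\leq bg$ and $b\leq ah$, then $a\leq bg\leq ahg$, so $hg=1$ by Lemma 3.1, and $a=bg$.

\begin{stmt}{Proposition 4.3}
(1) $M(P,\gamma)$ is a $G$-semilattice iff $\gamma$ is admissible.

(2) Every $G$-semilattice with base $P$ is isomorphic to some $M(P,\gamma)$.

(3) Two admissible triples give semilinearly isomorphic semilattices iff they are equivalent.
\end{stmt}
\begin{pf}
(1) The only common upper bound of two different elements $(p,g)$ and $(p,g')$ is $\infty$. So we only have to decide when $M(P,\gamma)$ has joins. A finite poset with a greatest element has joins iff, whenever $x,x'\leq y,y'$, there is $z$ with $x,x'\leq z\leq y,y'$. This condition holds trivially when one of the four elements is $\infty$. Elements $p,p',q,q'$ of $P$ have lifts with
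\[
(p,g),(p',g')\leq(q,h),(q',h')
\]
iff (\ref{hol}) holds, the common value in (\ref{hol}) being $gg'^{-1}$. An element between these lifts projects to an element $r$ as required. Conversely, given $r$, the equality $\gamma_{qr}\gamma_{rp}g=h=\gamma_{qr}\gamma_{rp'}g'$ gives $\gamma_{rp}g=\gamma_{rp'}g'$, and $(r,\gamma_{rp}g)$ lies between the lifts.

(2) Choose $a_p$ in each orbit $p$, and put $\gamma_{qp}:=\langle a_q,a_p\rangle$ for $p\leq q$. If $p\leq q\leq r$, then $a_p\leq a_q\gamma_{qp}\leq a_r\gamma_{rq}\gamma_{qp}$, so $\gamma$ is a cocycle by Lemma 3.1. The map $(p,g)\mapsto a_pg$, $\infty\mapsto\infty$, is an equivariant order isomorphism.

(3) An $\alpha$-equivariant bijection $P\times G\longrightarrow P'\times G'$ has the form $(p,g)\mapsto(\pi(p),h_p\alpha(g))$. It is an order isomorphism iff $\pi$ is one and (\ref{equiv}) holds.
\end{pf}

\begin{stmt}{Theorem 4.4}
The assignment $(G,P,\gamma)\mapsto F(M(P,\gamma))$ induces a bijection from the equivalence classes of admissible triples onto the isomorphism classes of finite additively idempotent semirings $S$ that are congruence-simple and ideal-simple, have a bi-absorbing element, and satisfy $|SS|>1$.
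\end{stmt}
\begin{pf}
The only such semiring of order $2$ is $V(\{1\})$, which corresponds to $|G|=|P|=1$. The rest follows from Theorems 3.6 and 4.2, Lemma 4.1 and Proposition 4.3.
\end{pf}

C) Let $L$ be a finite semilattice with $|L|\geq2$, regarded as a semilattice over the trivial group, and let $T$ be dense in $\End(L)$. The \textit{box product} $T\boxtimes V(G)$ is obtained from $T\times V(G)$ by collapsing the bi-ideal of pairs having a coordinate $\infty$. We write $t\boxtimes g$ for the class of $(t,g)$. The conjecture of \cite[Section 8]{kz}, in the form recorded in \cite[Remark 6.2]{kkl}, asserts that every semiring satisfying condition (1) of Theorem 3.6 is isomorphic to such a box product.

We call a dense semiring \textit{split} if its cocycle is trivial. By Theorem 4.2 and Proposition 4.3, this depends only on the isomorphism type of the semiring. By the next lemma, a non-split semiring refutes the conjecture even if subsemirings of box products containing all $f_{a,b}\boxtimes g$ are allowed.

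\begin{stmt}{Lemma 4.5}
Up to isomorphism, the split semirings are precisely the subsemirings of the semirings $E(L)\boxtimes V(G)$ that contain all $f_{a,b}\boxtimes g$. In particular, every $T\boxtimes V(G)$ is split.
\end{stmt}
\begin{pf}
A trivial cocycle is equivalent to the constant cocycle $1$, which is admissible iff $L:=P\cup\{\infty\}$ is a semilattice. Let $M:=M(L^{\circ},1)$, and read $(\infty,g)$ as $\infty$. Then $(x,g)+(y,h)$ equals $(x+y,g)$ if $g=h$, and $\infty$ otherwise. Hence the formula
\[
(t\boxtimes g)(x,h):=(t(x),gh)
\]
embeds $E(L)\boxtimes V(G)$ in $\End(M)$. It sends $f_{a,b}\boxtimes g$ to $f_{(a,1),(b,g)}$, and every element of $J(M)$ has this form. So the image lies in $E(M)$.

Conversely, let $s\in\End(M)$ and $s\geq f_{a,b}\boxtimes g$. Then $s(x,1)=(t(x),g)$ for a map $t\geq f_{a,b}$, which is additive because $s$ is. Thus $s=t\boxtimes g$, and the image equals $E(M)$.
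\end{pf}

Let $Q:=\{v_i,w_i\mid i\in\mathbb{Z}/4\}\cup\{\infty\}$, ordered by $v_i,v_{i+1}<w_i<\infty$. This is the semilattice of nonempty faces of a square. Let $G=\{1,\sigma\}$ act by the half-turn, $v_i\sigma=v_{i+2}$ and $w_i\sigma=w_{i+2}$. Opposite faces have join $\infty$, so $Q$ is a $G$-semilattice. Its base is the \textit{crown}, which consists of two minimal elements, each lying below both of two maximal ones.

\begin{stmt}{Fact 4.6}
The semiring $F(Q)$ has $41$ elements.
\end{stmt}
\begin{pf}
An endomorphism $s$ of $Q$ is determined by the pair $(s(v_0),s(v_1))$. For $a=v_0,v_1,w_0,w_1$ and $b\in Q^{\circ}$, the maps $f_{a,b}$ give the $32$ pairs
\[
(b,\infty),\qquad(\infty,b),\qquad(b,b),\qquad(b\sigma,b),
\]
respectively. Together with $(\infty,\infty)$, each of these four families is closed under addition, and all pairs with a coordinate $\infty$ are already accounted for. So any further element of $F(Q)$ has the form $(b+d\sigma,b+d)$ with both coordinates in $Q^{\circ}$. Here $d$ is not an edge, since otherwise $b\leq d$ and $b\leq d\sigma$. Nor is $b$ an edge, since otherwise $d+d\sigma\leq b$. Hence $b=v_i$ and $d=v_{i\pm1}$, which gives the $8$ pairs $(w_{i-1},w_i)$ and $(w_i,w_{i-1})$. The total is $1+32+8$.
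\end{pf}

\begin{stmt}{Theorem 4.7}
The semiring $F(Q)$ is not split, and so the conjecture of \cite[Section 8]{kz} is false. Up to isomorphism, $F(Q)$ is the only non-split dense semiring with at most $41$ elements.
\end{stmt}
\begin{pf}
The poset $Q^{\circ}$ is connected, whereas $M(P,1)^{\circ}$ is disconnected when $|G|>1$. Hence $F(Q)$ is not split, and Lemma 4.5 applies.

Let $S$ be non-split, with triple $(G,P,\gamma)$ and $|S|\leq41$. Then $|G|\geq2$. For $b\neq\infty$, the orbit $aG$ is the set of maximal elements of $\{x\mid f_{a,b}(x)\neq\infty\}$, and $b=f_{a,b}(a)$. Therefore $|S|\geq|G||P|^2+1$, and so $|P|\leq4$.

If $P$ has a greatest element $t$, then $\gamma_{qp}=\gamma_{tq}^{-1}\gamma_{tp}$, so $\gamma$ is trivial. If the Hasse diagram of $P$ is a forest, we can solve $\gamma_{qp}=h_qh_p^{-1}$ edge by edge, and the cocycle identity again shows that $\gamma$ is trivial. A Hasse diagram has no triangles, so that of $P$ is a $4$-cycle. As $P$ has no greatest element, it is the crown. Now $16|G|+1\leq41$ gives $|G|=2$. Passing to an equivalent cocycle, we may assume that $\gamma$ equals $1$ on three chosen edges of the cycle, which leaves just one nontrivial cocycle. Thus $S$ is isomorphic to a dense subsemiring of $\End(Q)$, and $S\cong F(Q)$ by Fact 4.6.
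\end{pf}

\begin{stmt}{Corollary 4.8}
A dense semiring with a multiplicative identity is split.
\end{stmt}
\begin{pf}
By (\ref{rules}), the identity element is the identity map of $M$. It lies above some $f_{a,b}$, so $\langle a,x\rangle\neq\infty$ for all $x\in M^{\circ}$. Hence the base has a greatest element, and the cocycle is trivial as in the preceding proof.
\end{pf}

\noindent\textbf{Remark 4.9} Let $P$ be the poset of nonempty faces of a finite connected simplicial complex $K$. Every cocycle on $P$ is admissible, as one may take $r=p\cup p'$. Up to the changes $\gamma_{qp}\mapsto h_q\gamma_{qp}h_p^{-1}$, cocycles on $P$ correspond to conjugacy classes of homomorphisms $\pi_1(K)\longrightarrow G$ (see \cite[Section 1]{quillen}). So a non-split semiring with base $P$ exists iff $\pi_1(K)$ has a nontrivial finite quotient. Taking for $K$ a cycle, we see that every nontrivial finite group occurs as the group of a non-split semiring.\medskip

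D) Kepka, Korbel\'a\v{r} and Landsmann \cite[Section 6]{kkl} derived the following statement from the conjecture just disproved, and posed it as a conjecture of their own. It is nevertheless true. We omit the two-element semirings, which are listed in \cite{kkl}.

\begin{stmt}{Corollary 4.10}
Let $S$ be a finite congruence-simple semiring with $|S|>2$ and a multiplicatively absorbing element $w$ such that $x^2\neq w$ for all $x\neq w$. Then $S$ is a field, or $S\cong V(G)$ for a finite group $G$.
\end{stmt}
\begin{pf}
By \cite[Theorem 5.1]{kkl}, either $S$ is a field, or $S$ is additively idempotent and $w$ is bi-absorbing. In the second case, by Theorem 3.6, we may assume that $S$ is dense in $\End(M)$. Since $f_{a,b}^2=f_{a,b\langle a,b\rangle}$, we have $\langle a,b\rangle\neq\infty$ for all $a,b\in M^{\circ}$. So the base is a point, and $M^{\circ}=aG$. Every $s\in S$ then equals $f_{a,s(a)}$, and $u\mapsto f_{a,au}$ is an isomorphism of $V(G)$ onto $S$.
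\end{pf}

\section{Irreducible semimodules and the full list of finite congruence-simple semirings}

Corners also settle the other conjecture of \cite{kz}, which concerns all additively idempotent cases. Through Theorem 5.3, let $S$ be any finite additively idempotent congruence-simple semiring, and let all semimodules be finite with idempotent addition.

An element $x$ of a left $S$-semimodule $N$ is \textit{fixed} if $Sx=\{x\}$. The semimodule is \textit{quasitrivial} if $|Sx|=1$ for all $x\in N$. Otherwise, since $S$ is congruence-simple, $N$ is \textit{faithful}, that is, different elements of $S$ act differently. Following \cite{kz}, a semimodule that is not quasitrivial is \textit{sub-irreducible} if its proper subsemimodules consist of fixed elements, and \textit{quotient-irreducible} if it has only the diagonal and the universal congruence. We recall a lemma from \cite[Section 2]{kz}, together with its proof.

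\begin{stmt}{Lemma 5.1}
A fixed element $c$ of a sub-irreducible semimodule $N$ is its least or its greatest element.
\end{stmt}
\begin{pf}
Otherwise $c^{\triangledown}$ and $c^{\vartriangle}$ are proper subsemimodules, and so consist of fixed elements. Then $sx+c=s(x+c)=x+c$ for all $s$ and $x$. Hence $N\setminus c^{\triangledown}$ is also a proper subsemimodule. So all elements of $N$ are fixed, a contradiction.
\end{pf}

\begin{stmt}{Proposition 5.2}
If $|S|>2$, there is an idempotent $e\in S$ such that $Se$ is sub-irreducible and quotient-irreducible, and every sub-irreducible semimodule is isomorphic to $Se$.
\end{stmt}
\begin{pf}
By Lemma 2.1, ${}_SS$ is not quasitrivial. Let $I$ be minimal among its subsemimodules that are not quasitrivial. If $z\in S$ and $Sz=\{w\}$, then $sw=w=sz$ for all $s$, so $z=w$ by Lemma 2.1, and $z$ is fixed. Hence $I$ is sub-irreducible.

Suppose that $Iz\neq I$ for all $z\in I$. Then each $Iz$ consists of fixed elements, so $(sx)z=xz$ for all $s\in S$ and $x,z\in I$. Faithfulness of $I$ gives $sx=x$, a contradiction. So right multiplication by some $z\in I$ permutes $I$. The idempotent power $e$ of $z$ then satisfies $xe=x$ for all $x\in I$, and $I=Se$.

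Let $\theta$ be a congruence on $I$ with $x\,\theta\,y$ and $x<y$. We show that $\theta$ is universal. If $eS=\{e\}$, then $xz=xez=x$ and $yz=y$ for all $z\in I$, so $x$ and $y$ act identically on $I/\theta$. Thus $I/\theta$ is quasitrivial, and since $I=Se$, it has one element.

If $eS\neq\{e\}$, then the congruence $\{(s,t)\mid ps=pt\text{ for all }p\in eS\}$ on $S$ is not universal, so it is the diagonal. Hence there is $p\in eS$ with $c:=px<d:=py$. We have $c,d\in eSe$ and $c\,\theta\,d$. If $c$ is not fixed, then $Ic=I$, because $c\in Ic$. In that case right multiplication by $c$ permutes $I$, and a power of $c$ equals $e$. The same holds for $d$. If neither is fixed, choose $n\geq2$ with $c^n=d^n=e$; then $c=cd^n\geq c^nd=d$, a contradiction. If exactly one is fixed, its $\theta$-class is a subsemimodule containing a nonfixed element, and so equals $I$. If both are fixed, $\theta$ is universal by Lemma 5.1 and convexity. Thus $I$ is quotient-irreducible.

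Finally, let $N$ be sub-irreducible. Since $N$ is faithful, there is $m\in N$ for which the homomorphism $I\longrightarrow N$, $x\mapsto xm$, is not constant. It is therefore injective. Its image is not quasitrivial, and so equals $N$.
\end{pf}

The second half of the next proof uses semilattice duality, a standard tool for Boolean representations (see, for example, \cite{irs}).

\begin{stmt}{Theorem 5.3}
A finite idempotent semimodule $N$ over a finite additively idempotent congruence-simple semiring $S$ is sub-irreducible iff it is quotient-irreducible.
\end{stmt}
\begin{pf}
$\Longrightarrow$. By Proposition 5.2, we may assume that $S=\{u<v\}$. Choose $x\in N$ with $ux<vx$. If $Sx=N$, then $|N|=2$ and we are done. Otherwise $ux$ and $vx$ are fixed, and by Lemma 5.1 they are the least and the greatest element. Then $\{ux<x<vx\}$ is a subsemimodule containing the nonfixed element $x$, so it equals $N$. Each of $x\,\theta\,ux$ and $x\,\theta\,vx$ implies $ux\,\theta\,vx$, on applying $v$ and $u$, respectively. So every nondiagonal congruence $\theta$ is universal.

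$\Longleftarrow$. Let $t$ be the greatest element of $N$, and let $N^{*}$ be the set of additive maps from $N$ to the semilattice $\{0<1\}$. It is a right $S$-semimodule under $(\varphi s)(x):=\varphi(sx)$. Its constant members are fixed. Its nonconstant members are the maps $\varphi_a$, $a\neq t$, with $\varphi_a^{-1}(0)=a^{\triangledown}$. Let $H$ be the subsemimodule they generate. It separates the points of $N$, so it is not quasitrivial.

Let $K$ be a subsemimodule of $N^{*}$ with a nonconstant member. The intersection of the kernels of the members of $K$ is a nonuniversal congruence on $N$, so $K$ separates points. Given $a\neq t$ and $x\not\leq a$, we can thus separate $a$ from $a+x$, obtaining $\psi_x\in K$ with $\psi_x(a)=0$ and $\psi_x(x)=1$. Then $\varphi_a=\sum_{x\not\leq a}\psi_x\in K$, and so $H\subseteq K$. It follows that $H$ is sub-irreducible and that no $\varphi_a$ is fixed. By the first implication, applied to $S^{op}$, the semimodule $H$ is quotient-irreducible.

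Let $N'$ be a proper subsemimodule of $N$, and let $\sim$ be the congruence on $H$ that identifies maps agreeing on $N'$. We claim that it is not the diagonal. If some $\varphi_a$ is constant on $N'$, then $\varphi_as\sim\varphi_a$ for all $s$, and $\varphi_a$ is not fixed. Otherwise the greatest element of $N'$ is $t$, and any $a\in N\setminus N'$ lies above a greatest element $a'$ of $N'\cap a^{\triangledown}$; then $\varphi_a\sim\varphi_{a'}$. This proves the claim, so $\sim$ is universal. Hence $\varphi(sx)=\varphi(x)$ for all $\varphi\in H$, $s\in S$ and $x\in N'$, and $N'$ consists of fixed elements.
\end{pf}

Semirings are sometimes defined without requiring the addition to be commutative, as in \cite{monico}, where commutativity is then imposed as a hypothesis. We now show that dropping it adds only examples coming from semigroups. As usual, a semigroup having only the two trivial congruences is called \textit{congruence-free}.

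\begin{stmt}{Theorem 5.4}
A finite semiring $S$ with noncommutative addition is congruence-simple iff one of the following holds:

(1) $|SS|=1$ and $(S,+)$ is congruence-free;

(2) $S$ satisfies one of the identities $x+y=x$ and $x+y=y$, and $(S,\cdot)$ is congruence-free.
\end{stmt}
\begin{pf}
Every equivalence relation is compatible with a constant operation and with a projection. So it suffices to show that $|SS|=1$ whenever $S$ is congruence-simple and $(S,+)$ is not a commutative, left zero or right zero semigroup.

For a semigroup variety $\mathcal{V}$, the least congruence on $(S,+)$ with quotient in $\mathcal{V}$ is preserved by all endomorphisms of $(S,+)$. It is thus a semiring congruence, and it is universal unless $(S,+)\in\mathcal{V}$. Therefore all commutative, left zero and right zero homomorphic images of $(S,+)$ are trivial. Since every band is a semilattice of rectangular bands, all images that are bands are trivial too.

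If $u+u=u$, then $x\mapsto xu$ and $x\mapsto ux$ are homomorphisms of $(S,+)$ onto bands, and so are constant. Fix an additive idempotent $v$ and put $\omega:=vv$. Then $xu=vu=\omega$ for every $x\in S$ and every additive idempotent $u$.

Fix $x\in S$ and consider the homomorphic image $T:=(xS,+)$ of $(S,+)$. Idempotents lift along surjections of finite semigroups, so $\omega$ is the only idempotent of $T$. The Rees quotient $T/(T+T)$ is commutative, so $T=T+T$. In a finite semigroup, every sufficiently long product lies in the ideal generated by the idempotents. Hence $T=T+\omega+T$. As $\omega$ belongs to the minimal ideal, $T$ is a finite simple semigroup with one idempotent, that is, a group. Expanding $(x+x)(y+z)$ in two ways gives
\[
xy+xz+xy+xz=xy+xy+xz+xz ,
\]
and cancellation in $T$ shows that $T$ is commutative. Therefore $xS=\{\omega\}$.
\end{pf}

We can now state the full classification. Recall \cite[Section 3.7]{howie} that a finite congruence-free semigroup with more than two elements is either a simple group, or a Rees matrix semigroup with zero over the trivial group whose sandwich matrix has no zero or repeated rows or columns. For a finite lattice $L$ and $a,b\in L$, let $e_{a,b}\colon L\longrightarrow L$ send $a^{\triangledown}$ to $0$ and all other elements to $b$.

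\begin{stmt}{Theorem 5.5}
A finite semiring $S$ with $|S|>2$, whose addition need not be commutative, is congruence-simple iff it is isomorphic to one of the following:

(1) a full matrix ring over a finite field;

(2) a congruence-free semigroup $(S,+)$ in which all products are defined to be one fixed additive idempotent;

(3) a congruence-free semigroup $(S,\cdot)$ with the addition $x+y=x$, or $x+y=y$, or, if $(S,\cdot)$ has a zero $\infty$, $x+y=\infty$;

(4) a semiring of join-endomorphisms of a finite lattice $L$ that fix $0$, containing all the maps $e_{a,b}$;

(5) a semiring $T$ of join-endomorphisms of a finite lattice $L$ that fix $0$ and $1$, such that $T$ contains all $e_{a,1}$ with $a\neq1$, every element of $T$ lies above one of these maps, and $Ta=L$ for all $a\in L\setminus\{0,1\}$; or the opposite of such a semiring;

(6) a dense subsemiring of $\End(M(P,\gamma))$ for an admissible triple $(G,P,\gamma)$.
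\end{stmt}
\begin{pf}
$\Longrightarrow$. If the addition is noncommutative, Theorem 5.4 gives (2) or (3). If it is commutative but not idempotent, then, by the main theorem of \cite{monico}, $S$ is a matrix ring as in (1), a zero-multiplication ring of prime order, which falls under (2), or a semiring with constant addition as in (3).

Let $S$ be additively idempotent. If its greatest element is multiplicatively absorbing on neither side, then $S$ has a zero \cite[Section 2]{kz} and is as in (4) by \cite[Theorem 1.7]{zum}. If the greatest element is absorbing on exactly one side, then $S$ is as in (5) by \cite[Section 5]{kz}. If it is absorbing on both sides, then Theorem 3.6 and Proposition 4.3 give (6).

$\Longleftarrow$. This is clear for (1)--(3). For (4) and (5) it is part of the results just cited, and for (6) it is Proposition 3.2.
\end{pf}

\section{Some concluding remarks and problems}

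As in \cite{zum} and \cite{kz}, the semirings in our classification come in families, each consisting of all subsemirings between an explicit least member and an explicit greatest one. Theorem 4.2 decides when two members are isomorphic, but we have not counted them. The simplest question of this kind is the following.\medskip

\noindent\textbf{Problem 6.1.} For which admissible triples does $F(M(P,\gamma))=E(M(P,\gamma))$ hold?\medskip

The base of a split semiring becomes a semilattice when a greatest element is adjoined. The crown does not, and yet it is the base of $Q$.\medskip

\noindent\textbf{Problem 6.2.} Which finite posets carry an admissible cocycle with values in some finite group?\medskip

Finally, in Section 3 finiteness was used to find the idempotent $e$, to identify its corner, and to form the sums in Lemma 3.1 and Proposition 3.5. Some hypothesis of this kind is needed, since the flat extension of any cancellative simple semigroup is congruence-simple \cite[Example 5.2]{kkl}, and such a semigroup need not contain an idempotent.\medskip

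\noindent\textbf{Problem 6.3.} Extend Theorem 3.6 to infinite semirings whose multiplicative semigroup has a completely $0$-simple ideal.

\end{document}
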